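\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}

\numberwithin{equation}{section}

\begin{document}

\title{The critical curve for a stochastic reaction diffusion system.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the curve separating life from death in the Mueller--Tribe model of a noisy
population that consumes a non-renewable nutrient. In two dimensions we show that a small
reaction rate forces extinction, even when the death rate is zero. We find the exact
asymptotics of the curve for large reaction rates in dimensions two and three, and for small
reaction rates in dimension three. The curve is Lipschitz, and above it extinction is
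exponentially fast.
\end{abstract}

\section{Introduction} \label{s1}
\subsection{Statement of results} \label{s1.1}
This paper concerns the following system on $\R^d$, where $d=2$ or $3$:
\begin{equation} \label{spde}
\left\{
\begin{array}{l}
\partial_t u = \Delta u + \beta uv - \gamma u + \sqrt{u}\,\dot{W}, \\
\partial_t v = -uv, \qquad v_0=1.
\end{array}
\right.
\end{equation}
Here $u$ is a population started from a finite measure, $v$ is a nutrient, $\dot W$ is
space-time white noise, $\beta>0$ is a reaction rate and $\gamma \geq 0$ is a death rate.
There is \emph{certain death} if, from every initial measure, $u_t$ is almost surely zero for
large $t$. There is \emph{possible life} if, from every non-zero initial measure, $u_t$ has
positive probability of never vanishing.

Mueller and Tribe \cite[Theorem 1]{MT} proved that one of these alternatives always holds, and
that there is a non-decreasing curve $\Psi(\beta) \in [0,\beta)$ with possible life for
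$\gamma<\Psi(\beta)$ and certain death for $\gamma>\Psi(\beta)$. For $d=3$ they showed that
$\beta^{-2}\Psi(\beta)$ stays between two positive constants as $\beta \to 0$. In both
dimensions they showed that $\Psi(\beta)/\beta \to 1$ as $\beta \to \infty$.

Two one-parameter models govern the ends of the curve. The first is the epidemic equation
\begin{equation} \label{sir}
\partial_t u = \Delta u + (\theta - L_t)u + \sqrt{u}\,\dot W,
\qquad L_t(x)\,dx = \int_0^t u_s(dx)\,ds.
\end{equation}
Lalley, Perkins and Zheng \cite{LPZ} proved that it has a critical value
$\theta_c=\theta_c(d) \in (0,\infty)$, with death below it and possible survival above it.
(They use $\Delta/2$, so their critical value is $2^{d/(6-d)}\theta_c$.)

The second is the \emph{first visit model} in $d=3$, in which the nutrient at a point is
converted to population as soon as the point is visited. Fix $\kappa>0$ and a bounded Borel set
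$R_0$, and put $R_{-1}=\emptyset$. Given $R_0,\ldots,R_n$, solve
$\partial_t u = \Delta u - \kappa u + \sqrt{u}\,\dot W$ starting from Lebesgue measure on
$R_n \setminus R_{n-1}$. Let $Y_n$ be the density of $\int_0^\infty u_t\,dt$ and set
$R_{n+1}=R_n \cup \{Y_n>0\}$. The model survives if, for some $R_0$, the sum
$\sum_n \int Y_n\,dx$ is infinite with positive probability. Let $\kappa_c$ be the supremum of
those $\kappa$ for which it survives.

\begin{Theorem} \label{main}
The phase diagram for (\ref{spde}) has the following properties.
\begin{itemize}
\item[(i)] When $\mathbf{d=2}$ there is $\beta_c \in (0,\infty)$ such that for $\beta<\beta_c$
certain death occurs for every $\gamma \geq 0$, while $\Psi(\beta)>0$ for $\beta>\beta_c$.
\item[(ii)] When $\mathbf{d=3}$ the function $\beta^{-2}\Psi(\beta)$ is non-increasing and
\[
\lim_{\beta \to 0} \beta^{-2}\Psi(\beta) = \kappa_c \in (0,\infty).
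\]
\item[(iii)] When $\mathbf{d=2,3}$ the function $\beta^{-2/(6-d)}(\beta-\Psi(\beta))$ is
non-decreasing and
\[
\lim_{\beta \to \infty} \beta^{-2/(6-d)}\left(\beta-\Psi(\beta)\right) = \theta_c.
\]
\item[(iv)] When $\mathbf{d=2,3}$ the curve $\Psi$ is Lipschitz with constant one, and
$\Psi(\beta)/\beta$ is non-decreasing.
\item[(v)] When $\mathbf{d=2,3}$ and $\gamma>\Psi(\beta)$, the death time and the total mass
$\int_0^\infty u_t(1)\,dt$ have exponentially decaying tails, for every initial measure.
\end{itemize}
\end{Theorem}

\noindent \textbf{Remarks}

\noindent \textbf{1.} Certain death for $d=2$, $\gamma=0$ and small $\beta$ is conjectured in
\cite[section 7.3]{MT}. Part (i) proves this. It also shows that the threshold on the axis
$\gamma=0$ is the point where the curve leaves that axis. So life or death is now decided
everywhere except on the boundary between the two phases.

\noindent \textbf{2.} The limit in (iii) is conjectured in \cite[section 6.3]{MT}. The closest
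earlier result is the construction of $\theta_c$ in \cite{LPZ}. For the analogous question on
range-$R$ bond percolation, Frei and Perkins \cite{FP} and Hong \cite{Hong} obtained bounds of
the correct order. We do not treat that model.

\noindent \textbf{3.} In \cite[section 6.3]{MT} it is also conjectured that the limit in (ii)
exists, and is determined by the critical value of a formal equation with instantaneous
consumption of the nutrient. The first visit model is our interpretation of that equation. It
describes total occupation only, and we do not construct a version in continuous time.

\noindent \textbf{4.} The monotonicity of $\Psi(\beta)/\beta$ answers the question in
\cite[section 1.1, Remark 4]{MT}: with the other coefficients fixed, the critical death rate is
non-increasing in the strength of the noise. The monotonicity in (ii) and (iii) gives bounds
along the whole curve:
\begin{eqnarray*}
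\beta-\theta_c\,\beta^{1/2} \;\leq\; \Psi(\beta) & \leq & \beta - (\beta_c\beta)^{1/2}
\qquad (d=2,\ \beta \geq \beta_c), \\
\beta-\theta_c\,\beta^{2/3} \;\leq\; \Psi(\beta) & \leq & \kappa_c\,\beta^2
\qquad (d=3).
\end{eqnarray*}

\noindent \textbf{5.} We do not decide what happens on the critical curve. The recent proofs
that critical Bernoulli percolation has no infinite cluster use a connection inequality for
undirected graphs (see \cite{Gouere2}), whereas the percolation structure here is directed.

\subsection{The main ideas and the plan of the paper} \label{s1.2}
Mueller and Tribe observed that the total occupation measure should not depend on the order in
which the nutrient is eaten. For finitely many nutrient packages they expressed this through a
smallest fixed point \cite[section 5.1]{MT}. We give an exact version in the continuum. Above
each point of space we place a Poisson stack of Dawson--Watanabe clusters, and a cluster is
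released when the nutrient consumed at its base exceeds its height. The total occupation density
is then the least solution of a monotone equation. Poisson clusters were used to construct state
dependent immigration by Shiga \cite{Shiga} and by Dawson and Li \cite{DL}, and the minimality is
analogous to the least action principle for sandpiles \cite{FLP}.

The representation lets us compare two equations whose \emph{integrated} reaction terms are
ordered. Together with scaling, this gives all the monotonicity in Theorem \ref{main}. It also
lets us adapt three arguments from percolation.

In $d=2$ with $\gamma=0$ the clusters form a scale invariant family that covers the plane.
However, a cluster is released only when its base is reached. This makes crossings of annuli
local events, and Gou\'er\'e's multiscale inequality \cite{Gouere} then gives death for small
$\beta$.

To identify limits of critical values we need both phases to be stable under perturbation. For
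death we follow Vanneuville \cite{Van}, who showed for Bernoulli percolation that a small decrease
of the parameter has more effect than a small exponential penalty on the volume. Here such a
penalty on a single cluster is exactly an increase of $\gamma$, and the resulting bound remains
useful as $\beta \to \infty$. For life we use the seeds, steering and sprinkling of Grimmett and
Marstrand \cite{GM}. The sprinkling estimate comes from subadditivity of the nutrient supply. It
holds however much nutrient has already been eaten, so the nutrient level never has to be
controlled.

\textbf{Layout.} Section \ref{s2} states the representation and its decomposition. Section
\ref{s3} collects known facts and proves the monotonicity statements and part (iv). The results
of section \ref{s2} are proved in sections \ref{s4} and \ref{s5}. Section \ref{s6}, on life,
proves (ii) and half of (i). Section \ref{s7}, on death, completes (i) and proves (v) and (iii).

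\section{Statements of representation and comparison results} \label{s2}
\subsection{Definition of solutions} \label{s2.1}
\textbf{Notation.} $\M$ is the space of finite measures on $\R^d$ with the weak topology, and
$B_r=[-r,r]^d$. We put $\langle f,\phi\rangle=\int f\phi\,dx$ and, for
$f:\R^d \to [0,\infty]$, $|f|=\int f\,dx$.

For a path $w$ in $\M$ with locally integrable total mass, set $\ell_0=0$ and
\[
\ell_t(w,x) = \sup_{q \in \mathbb{Q} \cap [0,t)} \; \liminf_{n \to \infty}\; (n/2)^d
\int_0^q w_s(x+B_{1/n})\,ds, \qquad 0<t \leq \infty.
\]
This is predictable, and is non-decreasing and left continuous in $t$. Write
$\ell=\ell_\infty$. Call $w$ \emph{regular} if the measures $\int_0^t w_s\,ds$ have densities
that are continuous in $t \geq 0$ for almost every $x$. By Lebesgue's differentiation theorem
$\ell_t$ is then such a family, and $w_t(dx)\,dt=d_t\ell_t(w,x)\,dx$. A path dominated by a
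regular path is regular.

A \emph{reaction function} is a $C^1$ function $F:[0,\infty) \to \R$ with $F(0)=0$ and $F'$
bounded. For regular $w$ and bounded $\phi$, the chain rule gives
\begin{equation} \label{chain}
\int_0^t w_s\left(F'(\ell_s)\phi\right)ds = \langle F(\ell_t),\phi \rangle.
\end{equation}
A \emph{solution for $F$} started at $\mu \in \M$ is a continuous $\M$ valued process $u$ such
that, with $L_t=\ell_t(u)$ and for $\phi \in C^2_b(\R^d)$,
\begin{equation} \label{mp}
u_t(\phi)=\mu(\phi)+\int_0^t u_s\left(\Delta\phi+F'(L_s)\phi\right)ds+M_t(\phi),
\end{equation}
where $M(\phi)$ is a continuous local martingale with $[M(\phi)]_t=\int_0^t u_s(\phi^2)\,ds$.
For $F(l)=-\gamma l$ this is a Dawson--Watanabe process, abbreviated DW($\gamma$).

By Dawson's Girsanov theorem \cite[Theorem IV.1.6]{Perkins}, solutions exist and have a unique
law $Q^F_\mu$. Up to any finite time $t$,
\begin{equation} \label{girsanov}
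\frac{dQ^{F_2}_\mu}{dQ^{F_1}_\mu} =
\mathcal{E}_t\left(\int\!\!\int (F_2'-F_1')(L_s(x))\,M(dx,ds)\right),
\end{equation}
where $\mathcal{E}$ is the stochastic exponential and $M$ is the martingale measure under
$Q^{F_1}_\mu$. DW processes are regular (\cite{Sugitani}, \cite[section 3.1]{MT}), and hence so
are all solutions. By \cite[Theorem 2]{MT} we have $v_t=e^{-L_t}$ in (\ref{spde}), so that system
is the case
\[
F(l)=\beta(1-e^{-l})-\gamma l.
\]
Finally, a change of variables in (\ref{mp}) shows that if $u$ is a solution for $F$ and $c>0$,
then $\tilde u_t(A)=c^{-2}u_{c^2t}(cA)$ is a solution for
\begin{equation} \label{scaling}
l \mapsto c^{d-2}F(c^{4-d}l).
\end{equation}

\subsection{A Poisson representation for the total occupation density} \label{s2.2}
Let $\N_x$ be the canonical measure of the DW(0) process from $x$
(\cite[section II.7]{Perkins}, \cite[chapter IV]{LeGall}). Put $\sigma(w)=|\ell(w)|$ and, for
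$\gamma \geq 0$,
\[
\N^\gamma_x(dw)=e^{-\gamma^2\sigma(w)/2}\,\N_x(dw).
\]
This is the canonical measure of the DW($\gamma$) process (see section \ref{s3.1}).

Under $P^\gamma$, let $\Pi=\{(x_i,s_i,w_i)\}$ be a Poisson process with intensity
$dx\,ds\,\N^\gamma_x(dw)$, where $x \in \R^d$ and $s \geq 0$. We call its points
\emph{clusters}, with \emph{base} $x_i$ and \emph{height} $s_i$. A cluster is \emph{below} a
function $a:\R^d \to [0,\infty]$ if $s_i<a(x_i)$. Set
\[
S[a]=\sum_i \I(s_i<a(x_i))\,\ell(w_i).
\]
Let $\Pi^a$ be obtained by deleting the clusters below $a$ and lowering each remaining height by
$a(x_i)$. A superscript $a$ marks objects built from $\Pi^a$. Thus
\begin{equation} \label{split}
S[a+a']=S[a]+S^a[a'].
\end{equation}

A \emph{supply function} is a measurable $G:\R^d \times [0,\infty] \to [0,\infty]$ which, in its
second variable, is non-decreasing, left continuous and zero at zero. We write $G(f)$ for
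$x \mapsto G(x,f(x))$. Given measurable $f,g \geq 0$, define
\[
\Lambda_0=0, \qquad \Lambda_{n+1}=f+S[g+G(\Lambda_n)], \qquad
\Lambda(f,g,G)=\lim_{n \to \infty} \Lambda_n.
\]
One should think of $f$ as occupation already present and of $g$ as initial mass. The
\emph{level} of $\Lambda$ is $g+G(\Lambda)$, and $\Lambda$ \emph{uses} the clusters below its
level.

Both $S$ and $G$ are monotone and respect increasing limits. Hence
$\Lambda=f+S[g+G(\Lambda)]$, and by induction on $n$,
\begin{equation} \label{least}
K \geq f+S[g+G(K)] \quad \Longrightarrow \quad K \geq \Lambda(f,g,G).
\end{equation}
It follows that $\Lambda$, its level and the set of used clusters increase with $f$, $g$, $G$
and $\Pi$. They are also continuous along increasing sequences of $(f,g,G)$, since the increasing
limit of the solutions solves the limiting equation. Almost surely no base lies in a given null
set, so changing $f$ or $g$ on a null set does not change the used clusters.

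Define $\tau_fG(x,l)=G(x,f(x)+l)-G(x,f(x))$, with $\infty-\infty=0$. Induction on $n$ gives
\begin{eqnarray}
\Lambda_n(f,g,G) & = & \Lambda^g_n(f+S[g],0,G), \label{step1} \\
\Lambda_{n+1}(f,0,G) & = & f+\Lambda_n(0,G(f),\tau_fG). \label{step2}
\end{eqnarray}

\begin{Theorem} \label{rep}
Let $H$ be a non-decreasing reaction function, $\gamma \geq 0$ and $F(l)=H(l)-\gamma l$. Let $Y$
be the total occupation density of a DW($\gamma$) process started at $\mu \in \M$ and
independent of $\Pi$. Then $L_\infty\,dx$ under $Q^F_\mu$ has the law of
$\Lambda(Y,0,H)\,dx$ under $P^\gamma$. If $\mu=g\,dx$, it also has the law of
$\Lambda(0,g,H)\,dx$.
\end{Theorem}

\begin{Corollary} \label{comparison}
If $F_1 \leq F_2$ are reaction functions, then $|L_\infty|$ is stochastically smaller under
$Q^{F_1}_\mu$ than under $Q^{F_2}_\mu$.
\end{Corollary}

\noindent \textbf{Proof.} Take $\gamma$ so large that both functions $H_i(l)=F_i(l)+\gamma l$
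are non-decreasing. Then $\Lambda(Y,0,H_1) \leq \Lambda(Y,0,H_2)$. \qed

\medskip
The next lemma builds an upper bound for $\Lambda$ in two stages. It plays the role of the
decompositions in \cite[section 2.2]{MT}.

\begin{Lemma} \label{decomp}
Let $A_1=\Lambda(f_1,g_1,G_1)$, for deterministic data, and let $a$ be its level.

\noindent \textbf{(i)} Conditionally on the clusters below $a$, and on the event that $a$ is
finite almost everywhere, $\Pi^a$ has the law of $\Pi$. The same holds for each of the levels
$g_1+G_1(\Lambda_n)$.

\noindent \textbf{(ii)} Suppose that the supply functions $G,\Gamma,G_2$ satisfy
\[
G(x,k+l) \leq G_1(x,k)+\Gamma(x,k)+G_2(x,l) \qquad \mbox{for all $x,k,l$,}
\]
and put $A_2=\Lambda^a(f_2,g_2+\Gamma(A_1),G_2)$. Then
$\Lambda(f_1+f_2,g_1+g_2,G) \leq A_1+A_2$, and every cluster used by the left side is used by
$A_1$ or by $A_2$.
\end{Lemma}

\section{Cluster estimates and scaling arguments} \label{s3}
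\subsection{Known results on Dawson--Watanabe processes} \label{s3.1}
\textbf{1. Poisson clusters and the death rate.} Let $P^\gamma_\mu$ be the law of a Poisson
process $\{w_i\}$ with intensity $\int \mu(dx)\N^\gamma_x$, and write $Y=\sum_i \ell(w_i)$. Since
\begin{equation} \label{sigma}
\N_x\left[1-e^{-\lambda\sigma}\right]=\sqrt{2\lambda},
\end{equation}
the exponential formula for Poisson processes gives
\begin{equation} \label{tilt}
dP^\gamma_\mu = e^{\lambda|Y|-(\gamma'-\gamma)\mu(1)}\,dP^{\gamma'}_\mu
\qquad \mbox{when $\gamma'=\sqrt{\gamma^2+2\lambda}$.}
\end{equation}
In particular $dP^\gamma_\mu/dP^0_\mu=\exp(\gamma\mu(1)-\gamma^2|Y|/2)$. This is the terminal
value of the density (\ref{girsanov}) of DW($\gamma$) with respect to DW(0). So under
$P^\gamma_\mu$ the sum $\sum_i w_i(t)$, $t>0$, is a DW($\gamma$) process started at $\mu$. We
also need the standard formula, for $F(l)=\theta l$ and $h>0$,
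\begin{equation} \label{linear}
Q^F_\mu\left[e^{-h|L_\infty|}\right]=\exp\left(-\mu(1)\big(\theta+\sqrt{\theta^2+2h}\big)\right).
\end{equation}

\noindent \textbf{2. Scaling.} The family $(\N_x)$ is covariant under isometries of $\R^d$. For
functionals $\Phi \geq 0$ on $L^1$ and $c>0$,
\begin{equation} \label{Nscale}
\N_{cx}[\Phi(\ell)]=c^{-2}\,\N_x\left[\Phi\left(c^{4-d}\ell(\cdot/c)\right)\right].
\end{equation}

\noindent \textbf{3. The range.} Under $\N_x$ the closed support of $\ell\,dy$ is the range of
the tip of the Brownian snake \cite[chapter IV]{LeGall}. It is therefore compact and connected,
and it contains $x$. Let $\rho>0$ be the least $r$ for which it lies in $x+B_r$. Then $\ell$
vanishes at every point outside $x+B_\rho$. By the method of \cite{Iscoe}, the $\N^\gamma_x$
measure of charging a half space at distance $r$ is at most
$3\gamma\sinh^{-2}(\sqrt{\gamma}\,r/2)$, which solves $\phi''=\frac12\phi^2+\gamma\phi$ with
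$\phi(0+)=\infty$. For $\gamma=0$ this reads $12r^{-2}$. Hence
\begin{equation} \label{radius}
\N_x[\rho>r] \leq 24d\,r^{-2}, \qquad
\N^\gamma_x[\rho>r] \leq 6d\gamma\sinh^{-2}(\sqrt{\gamma}\,r/2).
\end{equation}

\noindent \textbf{4. Densities.} Call $\mu$ \emph{smooth} if $\mu=g\,dx$ with $g \in L^2$
compactly supported. The heat kernel has $\|p_s\|_2=Cs^{-d/4}$, so $\int_0^t p_s*g\,ds$ is then
jointly continuous. By Sugitani's theorem \cite{Sugitani}, a DW process started from smooth $\mu$
has $L_t(x)$ jointly continuous. Also $L_t$ has compact support for finite $t$.

From any $\mu \in \M$, a DW process has $L_t \in L^2$ \cite[section 3.1]{MT}. A DW(0) process
dies out and dominates its clusters. So $\N_x$ almost every $w$ is regular, with $\ell(w)\,dy$
smooth.

Under $\N_0$ the density of $\int_1^2 w_s\,ds$ is continuous and has positive mean at the origin.
So $\N_0[\ell \geq r \mbox{ a.e.\ on } B_r]>0$ for some $r>0$. By (\ref{Nscale}),
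\begin{equation} \label{seed}
\N^\gamma_0[\ell \geq n \mbox{ a.e.\ on } B_n]>0 \qquad \mbox{for all $n \geq 1$, $\gamma \geq 0$.}
\end{equation}

\noindent \textbf{5. The epidemic equation.} Smooth measures satisfy Assumption 1.1 of
\cite{LPZ}. For smooth $\mu \neq 0$, Theorems 1.2 and 2.2 of that paper state the following.
Equation (\ref{sir}) has a unique law $\widehat Q^\theta_\mu$. Its density up to time $t$ with
respect to DW($-\theta$) is $\mathcal{E}_t(-\int\!\!\int L_s(x)M(dx,ds))$. The solution dies
almost surely if $\theta<\theta_c$, and survives with positive probability if $\theta>\theta_c$.

\noindent \textbf{6. Harris' inequality.} Two non-negative increasing functions of a Poisson
process are positively correlated, as are two decreasing events \cite[Theorem 20.4]{LP}.

\subsection{Criteria for life and death} \label{s3.2}
\begin{Lemma} \label{deathmass}
Under $Q^F_\mu$ or $\widehat Q^\theta_\mu$, the events $\{u_t=0 \mbox{ for large } t\}$ and
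$\{|L_\infty|<\infty\}$ agree almost surely.
\end{Lemma}

\noindent \textbf{Proof.} The first event is contained in the second. The growth rate is at most
some constant $b$, so $e^{-bt}u_t(1)$ is a supermartingale and zero is absorbing. Let
$\dot\lambda=b\lambda-\lambda^2/2$ with $\lambda_{0+}=\infty$. Then
$\exp(-\lambda_{t+1-s}u_s(1))$ is a bounded submartingale for $s \in [t,t+1)$. So the conditional
probability of death, given the path up to time $t$, is at least $\exp(-\lambda_1u_t(1))$. On
$\{|L_\infty|<\infty\}$ we have $\liminf u_t(1)=0$, and L\'evy's zero-one law gives death. \qed

\medskip
We shall work with the bounded supply functions
\[
H_{p,q}(l)=p(1-e^{-ql}) \quad (p,q>0), \qquad H_*(l)=\I(l>0),
\]
the last only when $d=3$. We call these \emph{standard}. For standard $H$ and any $K \geq 0$,
\begin{equation} \label{subadd}
\tau_KH \leq H, \quad \mbox{and $\tau_KH$ is subadditive in its second variable.}
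\end{equation}
Put $f_n=n\I_{B_n}$ and $E_n=\{|\Lambda(f_n,0,H)|=\infty\}$. We say that $(H,\gamma)$
\emph{lives} if $P^\gamma[E_n]>0$ for some $n$. By Lemma \ref{decomp} (i), the successive
increments of $\Lambda_{n+1}(\I_{R_0},0,H_*)$ under $P^\kappa$ are the densities $Y_n$ of the
first visit model. So that model survives exactly when $(H_*,\kappa)$ lives.

\begin{Lemma} \label{lives}
\textbf{(i)} If $(H,\gamma)$ lives then $P^\gamma[E_n] \to 1$.

\noindent \textbf{(ii)} $(H_{p,q},\gamma)$ lives if and only if possible life occurs for
(\ref{spde}) with the parameters $(pq^{-(d-2)/(4-d)},\,\gamma q^{-2/(4-d)})$.
\end{Lemma}

\noindent \textbf{Proof.} Any translate of $f_n$ is dominated by some $f_{n'}$. So the increasing
union $\bigcup_n E_n$ is invariant under spatial translations of $\Pi$, and (i) follows from
ergodicity.

By (\ref{scaling}) with $c^{4-d}=1/q$, the system in (ii) is a rescaling of the equation for
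$F(l)=H(l)-\gamma l$, where $H=H_{p,q}$. Suppose there is possible life, and take
$\mu=\I_{B_1}dx$ in Theorem \ref{rep}. Then $Y$ is bounded with compact support, so $Y \leq f_n$
for a random $n$. By Lemma \ref{deathmass} some $E_n$ has positive probability. Suppose instead
that there is certain death. By (\ref{step2}) and (\ref{subadd}),
$\Lambda(f_n,0,H) \leq f_n+\Lambda(0,H(f_n),H)$, and this is almost surely integrable by Theorem
\ref{rep}. \qed

\subsection{Monotonicity and continuity of the critical curve} \label{s3.3}
By Corollary \ref{comparison} and Lemma \ref{deathmass}, certain death passes from a reaction
function to any smaller one, and possible life passes to any larger one. We apply this to three
rescalings (\ref{scaling}) of $\beta(1-e^{-l})-\gamma l$.

\textbf{(a)} Take $\gamma=\kappa\beta$ and $c=\beta^{-1/2}$. We obtain
$p(1-e^{-l/p})-\kappa l$ with $p=\beta^{(4-d)/2}$, which increases with $\beta$. So possible life
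at $(\beta,\kappa\beta)$ implies possible life at $(\beta',\kappa\beta')$ for $\beta'>\beta$.
Hence $\Psi(\beta)/\beta$ is non-decreasing.

\textbf{(b)} In $d=3$ take $\gamma=\kappa\beta^2$ and $c=1/\beta$. We obtain
$1-e^{-l/\beta}-\kappa l$, which decreases with $\beta$. Hence $\beta^{-2}\Psi(\beta)$ is
non-increasing. Here the derivatives of the reaction functions are not ordered, so the full
strength of Corollary \ref{comparison} is used.

\textbf{(c)} Take $\gamma=\beta-\theta\beta^{2/(6-d)}$ and $c=\beta^{-1/(6-d)}$. With
$\epsilon=\beta^{-(4-d)/(6-d)}$ we obtain
\begin{equation} \label{Feps}
F_{\epsilon,\theta}(l)=\epsilon^{-2}(1-e^{-\epsilon l})-(\epsilon^{-1}-\theta)l,
\qquad F'_{\epsilon,\theta}(l)=\theta-\int_0^l e^{-\epsilon r}dr.
\end{equation}
This decreases as $\beta$ increases. Put $\Theta(\beta)=\beta^{-2/(6-d)}(\beta-\Psi(\beta))$, so
that $0<\Theta(\beta) \leq \epsilon^{-1}$. If $\theta<\Theta(\beta)$ there is certain death for
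$F_{\epsilon,\theta}$, and hence for $F_{\epsilon',\theta}$ when $\epsilon'<\epsilon$. So
$\theta \leq \Theta(\beta')$ for $\beta'>\beta$, and $\Theta$ is non-decreasing.

By (a) and (c), both $\Psi(\beta)$ and $\beta-\Psi(\beta)$ are non-decreasing. Therefore
$0 \leq \Psi(\beta')-\Psi(\beta) \leq \beta'-\beta$ for $\beta<\beta'$. This proves Theorem
\ref{main} (iv) and the monotonicity in (ii) and (iii).

\section{Approximations} \label{s4}
This section proves Theorem \ref{rep}. Its last sentence follows from the rest by (\ref{step1}).
We release clusters only at the times of a grid, and check that the total occupation density does
not depend on the grid.

\subsection{Construction} \label{s4.1}
Let $b=\sup H'$. Let $u^0$ be a DW($\gamma$) process started at $\mu$, independent of $\Pi$, and
let $Y=\ell(u^0)$. For $\delta \in \{1,1/2,1/4,\ldots\}$ define
\[
T^\delta_i=\inf\{k\delta: k \geq 1,\ s_i<H(L^\delta_{k\delta}(x_i))\}, \qquad
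L^\delta_t=\ell_t(u^0)+\sum_i \ell_{(t-T^\delta_i)^+}(w_i).
\]
This is a recursive definition, since for $t \leq k\delta$ the sum involves only clusters with
$T^\delta_i \leq (k-1)\delta$.

Letting $t \to \infty$ gives $L^\delta_\infty=Y+S[H(L^\delta_\infty)]$, so
$L^\delta_\infty \geq \Lambda(Y,0,H)$ by (\ref{least}). Also
$L^\delta_{(k+1)\delta} \leq Y+S[H(L^\delta_{k\delta})]$, which gives the reverse inequality by
induction. Thus
\begin{equation} \label{nogrid}
L^\delta_\infty=\Lambda(Y,0,H) \qquad \mbox{for every $\delta$.}
\end{equation}
Suppose that $L^{\delta/2}_t \geq L^\delta_t$ for $t \leq k\delta$. Then
$T^{\delta/2}_i \leq T^\delta_i$ whenever $T^\delta_i \leq k\delta$, so the inequality extends to
$t \leq (k+1)\delta$. By induction, as $\delta \downarrow 0$,
\begin{equation} \label{Llimit}
T^\delta_i \downarrow T_i \qquad \mbox{and} \qquad
L^\delta_t \uparrow L^*_t:=\ell_t(u^0)+\sum_i \ell_{(t-T_i)^+}(w_i).
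\end{equation}
Exchanging two increasing limits in (\ref{nogrid}) shows that $L^*_\infty=\Lambda(Y,0,H)$.

The clusters with $T^\delta_i=k\delta$ are those lying between $H(L^\delta_{(k-1)\delta})$ and
$H(L^\delta_{k\delta})$. Both functions are determined by $u^0$ and the clusters released
earlier. Given these, the new clusters add up to a DW($\gamma$) process started at
$(H(L^\delta_{k\delta})-H(L^\delta_{(k-1)\delta}))\,dx$. Start this process at time $k\delta$, and
let $u^\delta$ be the sum of $u^0$ and all these processes. Its occupation density is $L^\delta$.
The mass added at time $k\delta$ depends only on the path of $u^\delta$ before that time. So, by
the Markov property, $u^\delta$ evolves as a DW($\gamma$) process between grid times, and for
$\phi \in C^2_b$,
\begin{equation} \label{amp}
u^\delta_t(\phi)=\mu(\phi)+\langle L^\delta_t,\Delta\phi-\gamma\phi\rangle
+\langle H(L^\delta_{\delta\lfloor t/\delta\rfloor}),\phi\rangle+M^\delta_t(\phi).
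\end{equation}
Here $M^\delta(\phi)$ is a continuous local martingale with
$[M^\delta(\phi)]_t=\langle L^\delta_t,\phi^2\rangle$.

\subsection{Tightness and passage to the limit} \label{s4.2}
Since $H(l) \leq bl$, we have
$u^\delta_t(1) \leq \mu(1)+b\int_0^t u^\delta_s(1)\,ds+M^\delta_t(1)$. Localization and the
inequalities of Burkholder and Gronwall give
\begin{equation} \label{moments}
\sup_\delta E\Big[\sup_{t \leq T}u^\delta_t(1)^p\Big]<\infty \qquad \mbox{for all $p,T<\infty$.}
\end{equation}
So the second and fourth terms on the right of (\ref{amp}) satisfy Kolmogorov's criterion,
uniformly in $\delta$. Between times $s,t \leq T$ the third term changes by at most
$b\|\phi\|_\infty(|t-s|+\delta)\sup_{r \leq T}u^\delta_r(1)$. Hence $u^\delta(\phi)$ is tight,
with continuous limit points as $\delta \to 0$.

Next take a $C^2$ function $\phi_R$ with values in $[0,1]$, equal to $0$ on $B_R$ and to $1$ off
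$B_{2R}$, with $\|\Delta\phi_R\|_\infty \leq CR^{-2}$. Gronwall's inequality in (\ref{amp}) gives
$\sup_{t \leq T}E[u^\delta_t(\phi_R)] \leq C(\mu(\phi_R)+R^{-2})$. Doob's inequality then shows
that $\sup_\delta E[\sup_{t \leq T}u^\delta_t(\phi_R)] \to 0$ as $R \to \infty$. By
\cite[Theorem II.4.1]{Perkins}, the processes $u^\delta$ are tight in $D([0,\infty),\M)$ with
continuous limit points.

By (\ref{moments}), $L^*_t$ is integrable for each finite $t$. So for almost every $x$ the series
in (\ref{Llimit}) is a convergent sum of continuous non-decreasing functions of $t$, and is itself
continuous in $t$. By Dini's theorem, $L^\delta \to L^*$ almost surely in $C([0,\infty),L^1)$.

Along a subsequence $(u^\delta,L^\delta)$ converges in law to a pair $(u,L)$, where $L$ has the
law of $L^*$ and $\int_0^t u_s\,ds=L_t\,dx$. In particular $u$ is regular. Since $H$ is Lipschitz,
the drift terms in (\ref{amp}) converge. The bounds (\ref{moments}) let us pass to the limit in
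the martingale property of $M^\delta(\phi)$ and of
$M^\delta(\phi)^2-\langle L^\delta,\phi^2\rangle$. Thus
\[
u_t(\phi)-\mu(\phi)-\langle L_t,\Delta\phi\rangle-\langle F(L_t),\phi\rangle
\]
is a continuous martingale with quadratic variation $\langle L_t,\phi^2\rangle$. By
(\ref{chain}), $u$ solves (\ref{mp}), and so has law $Q^F_\mu$. Its total occupation density has
the law of $L^*_\infty=\Lambda(Y,0,H)$. This proves Theorem \ref{rep}. \qed

\section{Proof of the decomposition lemma} \label{s5}
\textbf{Proof of Lemma \ref{decomp} (i).} Let $\nu$ be the intensity of $\Pi$, let
$a_n=g_1+G_1(\Lambda_n)$, and let $\mathcal{G}_n$ be generated by the clusters below
$a_0,\ldots,a_n$. Then $a_0$ is deterministic, and $a_{n+1} \geq a_n$ is $\mathcal{G}_n$
measurable. A Poisson process is independent on disjoint sets. So by induction, given
$\mathcal{G}_n$, the clusters not below $a_n$ are Poisson with intensity
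$\I(s \geq a_n(x))\,\nu$. That is, for $\psi \geq 0$ vanishing off a set of finite $\nu$ measure,
\[
E\Big[\exp\Big(-\sum_{s_i \geq a_n(x_i)}\psi(x_i,s_i,w_i)\Big)\,\Big|\,\mathcal{G}_n\Big]
=\exp\Big(-\int_{\{s \geq a_n(x)\}}(1-e^{-\psi})\,d\nu\Big).
\]
Integrate this over an event in $\mathcal{G}_k$ and let $n \to \infty$. The sets
$\{s \geq a_n(x)\}$ decrease to $\{s \geq a(x)\}$, so bounded convergence gives the same identity
for $a$ and $\bigvee_n\mathcal{G}_n$. This is the $\sigma$-field of the clusters below $a$,
because the iteration can be run using those clusters alone. Where $a_n$ or $a$ is finite,
lowering the heights maps the restricted intensity back to $\nu$. \qed

\medskip
\noindent \textbf{Proof of Lemma \ref{decomp} (ii).} By (\ref{split}),
$A_1+A_2=f_1+f_2+S[a']$, where
\[
a'=g_1+G_1(A_1)+g_2+\Gamma(A_1)+G_2(A_2) \geq g_1+g_2+G(A_1+A_2).
\]
The inequality now follows from (\ref{least}). Consequently the level of
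$\Lambda(f_1+f_2,g_1+g_2,G)$ is at most $a'$, and the clusters below $a'$ are those used by $A_1$
or $A_2$. \qed

\section{Life} \label{s6}
\subsection{A block estimate for life} \label{s6.1}
Given $n$, call a cluster a \emph{seed} if $\ell(w_i) \geq n$ almost everywhere on $x_i+B_n$.
Given $N$, a \emph{target} is any image of $[N,2N]\times[0,2N]^{d-1}$ under permutations and
reflections of the coordinates. The $d2^d$ targets cover the shell $B_{2N}\setminus B_N$. We say
that $(H,\gamma)$ satisfies the \emph{block estimate with error $\eta$} if there are $n,N$ such
that, for every target $T$,
\begin{equation} \label{block}
P^\gamma\left[\Lambda(f_n,0,\I_{B_{2N}}H) \mbox{ uses no seed based in } T\right]<\eta.
\end{equation}

\begin{Lemma} \label{blocklemma}
Let $H$ be standard, and suppose that either $d=2$ and $\gamma=0$, or $d=3$ and $\gamma>0$. If
$(H,\gamma)$ lives, then it satisfies the block estimate with every error $\eta>0$.
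\end{Lemma}

\noindent \textbf{Proof.} Step 1. We show that there is $m<\infty$ such that, for integrable $g$,
\begin{equation} \label{smallmass}
P^\gamma\left[|\Lambda(0,g,H)|<\infty\right] \geq e^{-m|g|}.
\end{equation}
Let $V(w)=|H(\ell(w))|$. Then $V \leq pq\sigma$ for $H=H_{p,q}$, and $V \leq 8\rho^3$ for
$H=H_*$. So $\N_0[V \wedge 1]<\infty$ by (\ref{sigma}) or (\ref{radius}). By dominated convergence
$\N_0[mV \wedge 1]=o(m)$, and we may fix $m$ with $\N^\gamma_0[1-e^{-\sigma-mV}] \leq m$.

Let $\Lambda_k$ be the iterates for $\Lambda(0,g,H)$. Put $a_{-1}=0$, $a_k=g+H(\Lambda_k)$ and
\[
X_k=\exp\left(-|\Lambda_k|-m|a_k-a_{k-1}|\right).
\]
With sums taken over the clusters between $a_{k-1}$ and $a_k$, we have
$|\Lambda_{k+1}|=|\Lambda_k|+\sum\sigma(w_i)$ and, by subadditivity,
$|a_{k+1}-a_k| \leq \sum V(w_i)$. So, given the clusters below $a_{k-1}$, the mean of $X_{k+1}$ is
at least
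\[
e^{-|\Lambda_k|}\exp\left(-|a_k-a_{k-1}|\;\N^\gamma_0[1-e^{-\sigma-mV}]\right) \geq X_k.
\]
Hence $E[e^{-|\Lambda_k|}] \geq X_0=e^{-m|g|}$ for all $k$, and (\ref{smallmass}) follows.

Step 2. Fix $n$. For integers $N \geq n$ let $K_N=\Lambda(f_n,0,\I_{B_N}H)$, and put
\[
U_N=\int_{B_N^c}H(K_N)\,dx, \qquad W_N=\int_{B_{2N}\setminus B_N}H(K_N)\,dx.
\]
We show that $U_N \to \infty$ almost surely on $E_n$. The level of $K_N$ is bounded and supported
in $B_N$, so $K_N$ is integrable. Let $\mathcal{H}_N$ be generated by the clusters that $K_N$
uses. These $\sigma$-fields increase, since $K_N$ can be computed from the clusters used by
$K_{N+1}$. Also $K_N \uparrow \Lambda(f_n,0,H)$, so $E_n \in \bigvee_N\mathcal{H}_N$. Apply Lemma
\ref{decomp} with $G=G_2=H$, $G_1=\I_{B_N}H$ and $\Gamma=\I_{B_N^c}H$. With (\ref{smallmass}) this
gives $P^\gamma[E_n^c\,|\,\mathcal{H}_N] \geq e^{-mU_N}$. The left side tends to zero on $E_n$,
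which proves the claim.

Step 3. We show that $W_N \to \infty$ in probability on $E_n$. Fix $M$ and suppose that
$W_N \leq M<U_N$. Then some cluster with base in $B_N$ and height less than $H(\infty)$ belongs to
the set
\[
C_N=\Big\{w:\ \int_{B_{2N}^c}\ell\,dy>0, \quad \int_{B_{2N}\setminus B_N}H(\ell)\,dy \leq M\Big\}.
\]
The mean number of such clusters is $H(\infty)\int_{B_N}\N^\gamma_x[C_N]\,dx$, and by Step 2 it is
enough to show that this tends to zero. When $\gamma>0$ this follows from (\ref{radius}), since
these clusters have $\rho>N$. When $d=2$ and $\gamma=0$, (\ref{Nscale}) gives
\[
\int_{B_N}\N_x[C_N]\,dx=\int_{B_1}\N_x\Big[\int_{B_2^c}\ell\,dy>0,\
N^2\int_{B_2\setminus B_1}H(N^2\ell)\,dy \leq M\Big]dx.
\]
The events on the right lie in $\{\rho>1\}$, which has finite measure. They decrease to the event
that $\ell\,dy$ charges $B_2^c$ but not $B_2\setminus B_1$. This event is null, because the
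support of $\ell\,dy$ is connected and contains $x$.

Step 4. Let $\alpha>0$ be the left side of (\ref{seed}). Since $K_{2N} \geq K_N$, every cluster
that is based in $B_{2N}\setminus B_N$ and lies below $H(K_N)$ is used by $K_{2N}$. Given the
clusters based in $B_N$, the number of seeds among these is Poisson with mean $\alpha W_N$. Hence
\[
\limsup_{N \to \infty}P^\gamma\left[K_{2N} \mbox{ uses no seed based in any target}\right]
\leq 1-P^\gamma[E_n].
\]
The events in (\ref{block}) are decreasing in $\Pi$, and have the same probability for every
target. By Harris' inequality the upper limit of this probability is at most
$(1-P^\gamma[E_n])^{1/(d2^d)}$. By Lemma \ref{lives} (i) this is less than $\eta$ for large $n$.
\qed

\subsection{An embedded percolation process} \label{s6.2}
\begin{Lemma} \label{sprinkle}
Let $H=H_{p,q}$, $\gamma \geq 0$, and let $k \geq 1$ be an integer. If $(H,\gamma)$ satisfies the
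block estimate with error $40^{-k}$, then $((1+360/k)H,\gamma)$ lives.
\end{Lemma}

\noindent \textbf{Proof.} Take $n,N$ from the block estimate. We explore $\Pi$ in steps, keeping
track of a bounded level $a$ and of $K=f_n+S[a]$. Initially $a=0$. Call $y$ \emph{seeded} if
$K \geq n$ almost everywhere on $y+B_n$. The origin is seeded from the start.

\emph{A single step.} A step is specified by a seeded point $y$ and a target $T$, both chosen
using the past. Put
\[
D=y+B_{2N}, \qquad g=\I_DH(K), \qquad G=\I_D\,\tau_KH, \qquad A=\Lambda^a(0,g/k,G).
\]
Replace $a$ by $a+g/k+G(A)$. By (\ref{split}) this replaces $K$ by $K+A$. The step
\emph{succeeds} if $A$ uses a seed based in $y+T$. The base of such a seed is then seeded.

By Lemma \ref{decomp} (i), at the start of each step $\Pi^a$ is a copy of $\Pi$ independent of the
past. Condition on the past, and let $\varphi(g')$ be the probability that $\Lambda(0,g',G)$ uses
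no seed based in $y+T$. Since $G$ is subadditive, Lemma \ref{decomp} gives
$\varphi(g'+g'') \geq \varphi(g')\varphi(g'')$ for bounded $g',g''$. Hence
$\varphi(g/k)^k \leq \varphi(g)$. By (\ref{step2}), $\Lambda(0,g,G)$ uses the same clusters as
$\Lambda(K,0,\I_DH)$. These include the clusters used by $\Lambda(n\I_{y+B_n},0,\I_DH)$, so
$\varphi(g)<40^{-k}$ by (\ref{block}). Thus each step fails with conditional probability at most
$1/40$, whatever the past.

\emph{The sequence of steps.} Regard $\Z^2$ as a subset of $\R^d$, and for $\xi \in \Z^2$ put
$Q_\xi=10N\xi+B_{2N}$. We grow a set of \emph{reached} sites $\xi$, each with a seeded point in
$Q_\xi$, starting from the origin. At each stage we take the first untested edge, in a fixed
ordering, from a reached site $\xi$ to an unreached neighbour $\xi+e$. We test it as follows.

Start from the seeded point in $Q_\xi$. Choose the target that advances by an amount in $[N,2N]$
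in the direction $e$, and whose other sides point towards the line $10N\xi+\R e$. If the step
succeeds, move to the base of a seed that it found (the lexicographically first, say) and repeat.
The transverse coordinates stay within $2N$ of the line. The coordinate along $e$, measured from
$10N\xi$, starts in $[-2N,2N]$. After at most ten successful steps it enters $[8N,10N]$. We are
then in $Q_{\xi+e}$, and we declare $\xi+e$ reached. If a step fails, the test ends in failure.

Each test succeeds with conditional probability at least $3/4$. So the reached set stochastically
dominates the cluster of the origin in bond percolation on $\Z^2$ with parameter $3/4$ (compare
\cite[Lemma 1]{GM}). It is therefore infinite with positive probability. In that case infinitely
many seeds are used, and $|K| \to \infty$.

\emph{The cost.} The boxes $D$ used in tests from $\xi$ lie in $10N\xi+B_{10N}$. Any point lies in
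at most nine of these larger boxes, and so in at most $9 \cdot 4 \cdot 10=360$ of the boxes $D$.
Let $j(x)$ count the boxes $D$ used so far that contain $x$. Let $H^+=(1+360/k)H$ and
$\Lambda^+=\Lambda(f_n,0,H^+)$. We claim that throughout the exploration
\[
a \leq (1+j/k)H(K) \qquad \mbox{and} \qquad K \leq \Lambda^+.
\]
This holds initially. Suppose it holds before a step, and let $A^{(r)}$, $r \geq 0$, be the
iterates defining $A$. On $D$,
\[
a+g/k+G(A^{(r)}) \leq H(K+A^{(r)})+\frac{j+1}{k}H(K) \leq \Big(1+\frac{j+1}{k}\Big)H(K+A^{(r)}).
\]
Off $D$ the level does not change. Letting $r \to \infty$ gives the first inequality after the
step. The display also shows that $K+A^{(r+1)} \leq f_n+S[H^+(K+A^{(r)})]$. By induction on $r$ we
get $K+A \leq \Lambda^+$, which proves the claim. Hence $|\Lambda^+|=\infty$ with positive
probability. \qed

\subsection{Proof that $\lim_{\beta \to 0}\beta^{-2}\Psi(\beta)=\kappa_c$ in $d=3$} \label{s6.3}
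By section \ref{s3.3} the limit $\kappa_0$ exists, and it lies in $(0,\infty)$ by
\cite[Theorem 1]{MT}. By Lemma \ref{lives} (ii), $(H_{p,1/\beta},\kappa)$ lives exactly when there
is possible life at $(p\beta,\kappa\beta^2)$.

If $0<\kappa<\kappa_0$, then $(H_{1,1/\beta},\kappa)$ lives for small $\beta$. Since
$H_{1,1/\beta} \leq H_*$, so does $(H_*,\kappa)$. Hence $\kappa_0 \leq \kappa_c$.

Conversely, suppose that $(H_*,\kappa)$ lives for some $\kappa>0$, and fix $k$. By Lemma
\ref{blocklemma} it satisfies the block estimate with error $40^{-k}$. As $\beta \downarrow 0$ we
have $H_{1,1/\beta} \uparrow H_*$. So each cluster used by $\Lambda(f_n,0,\I_{B_{2N}}H_*)$ is used
by $\Lambda(f_n,0,\I_{B_{2N}}H_{1,1/\beta})$ for all small $\beta$. The strict inequality
(\ref{block}) therefore holds for $(H_{1,1/\beta},\kappa)$ when $\beta$ is small. Put
$p=1+360/k$. By Lemma \ref{sprinkle}, $(H_{p,1/\beta},\kappa)$ lives, and so
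$\Psi(p\beta) \geq \kappa\beta^2$. Thus $\kappa_0 \geq \kappa/p^2$. Letting $k \to \infty$ gives
$\kappa_0 \geq \kappa_c$, and Theorem \ref{main} (ii) is proved. \qed

\subsection{Life with a positive death rate in $d=2$} \label{s6.4}
\begin{Lemma} \label{leaveaxis}
In $d=2$, if possible life occurs at $(\beta,0)$, then $\Psi(\beta')>0$ for every $\beta'>\beta$.
\end{Lemma}

\noindent \textbf{Proof.} Choose $k$ with $(1+360/k)\beta \leq \beta'$. By Lemmas \ref{lives} and
\ref{blocklemma}, $(H_{\beta,1},0)$ satisfies the block estimate with error $40^{-k}$. The events
in (\ref{block}) depend only on clusters with base in $B_{2N}$ and height less than $\beta$. We
pass from $P^0$ to $P^\gamma$ by deleting each cluster independently with probability
$1-e^{-\gamma^2\sigma/2}$. By (\ref{sigma}) the mean number of relevant clusters deleted is
$16N^2\beta\gamma$. So (\ref{block}) still holds for some $\gamma>0$. By Lemma \ref{sprinkle},
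$(H_{\beta',1},\gamma)$ lives, and so $\Psi(\beta') \geq \gamma$. \qed

\section{Death} \label{s7}
\subsection{Death for small $\beta$ in $d=2$} \label{s7.1}
\begin{Lemma} \label{planar}
In $d=2$, certain death occurs at $(\beta,0)$ for all sufficiently small $\beta$.
\end{Lemma}

\noindent \textbf{Proof.} Let $H=H_{\beta,1}$. Only clusters of height less than $\beta$ can be
used, and we discard the rest. The \emph{box} of cluster $i$ is $x_i+B_{\rho_i}$. By
(\ref{radius}), the clusters with $\rho>r$ have intensity at most $48\beta r^{-2}$ per unit area.

A \emph{chain} is a finite sequence of clusters in which each is based in the box of the previous
one. It \emph{starts} at its first base. If a cluster is below $H(\Lambda_k)$ then $\Lambda_k$ is
positive at its base. So, by induction on $k$, every cluster used by $\Lambda(f_n,0,H)$ is the end
of a chain starting in $B_n$.

Let $A(y,r)$ be the event that some chain starts in $y+B_r$ and has its last box not contained in
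$y+B_{3r}$. We may cut the chain at the first such box, and then all its bases lie in $y+B_{3r}$.
So $A(y,r)$ depends only on the clusters based in $y+B_{3r}$. Define $A_\epsilon(y,r)$ in the same
way, using only clusters with $\rho>\epsilon$, and let $\pi_\epsilon(r)$ be its probability. We
claim that there are absolute constants $C_1,C_2$ with
\begin{equation} \label{multiscale}
\pi_\epsilon(10r) \leq C_1\pi_\epsilon(r)^2+C_2\beta \quad \mbox{for $r>0$,} \qquad
\pi_\epsilon(r) \leq C_2\beta \quad \mbox{for $r \leq \epsilon$.}
\end{equation}
The second bound holds because $A_\epsilon(0,r)$ requires a cluster based in $B_r$ with
$\rho>\epsilon$.

For the first bound, the probability that some cluster based in $B_{30r}$ has $\rho>r/2$ is at
most $(60r)^2 \cdot 48\beta(r/2)^{-2}=:C_2\beta$. Suppose that there is no such cluster and that
$A_\epsilon(0,10r)$ occurs. Then there is a chain whose bases go from $B_{10r}$ to the outside of
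$B_{29r}$, in steps lying in $B_{r/2}$. It has a base in $y_1+B_r$ for some
$y_1 \in r\Z^2 \cap \partial B_{15r}$, and a base in $y_2+B_r$ for some
$y_2 \in r\Z^2 \cap \partial B_{25r}$. The boxes $y_1+B_{3r}$ and $y_2+B_{3r}$ are disjoint and lie
in $B_{29r}$. So the independent events $A_\epsilon(y_1,r)$ and $A_\epsilon(y_2,r)$ both occur.
There are $C_1=120 \cdot 200$ possible pairs $(y_1,y_2)$, and (\ref{multiscale}) follows.

Suppose now that $4C_1C_2\beta \leq 1$. By induction over the ranges $r \leq 10^j\epsilon$,
(\ref{multiscale}) gives $\pi_\epsilon(r) \leq 2C_2\beta \leq 1/2$ for all $r$. Chains are finite,
so letting $\epsilon \downarrow 0$ gives $P^0[A(0,n)] \leq 1/2$ for every $n$. Off $A(0,n)$ we have
$\Lambda(f_n,0,H) \leq f_n+S[\beta\I_{B_{3n}}]$, which is almost surely integrable. Hence
$P^0[E_n] \leq 1/2$ for all $n$. By Lemma \ref{lives} there is certain death. \qed

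\medskip
\noindent \textbf{Proof of Theorem \ref{main} (i).} Let $\beta_c$ be the infimum of those $\beta$
for which possible life occurs at $(\beta,0)$. It is positive by Lemma \ref{planar}, and finite
since $\Psi(\beta)/\beta \to 1$. For $\beta<\beta_c$ there is certain death at $(\beta,0)$, and so
at every $(\beta,\gamma)$ by Corollary \ref{comparison}. For $\beta>\beta_c$, Lemma
\ref{leaveaxis} gives $\Psi(\beta)>0$. \qed

\subsection{An exponential estimate for death} \label{s7.2}
Fix $H=H_{p,q}$, $b=H'(0)=pq$, $\gamma \geq 0$, $h \in (0,1]$ and
$\theta \geq \max\{0,b-\gamma\}$. With $F(l)=H(l)-\gamma l$, define
\begin{equation} \label{mdef}
z(\mu)=Q^F_\mu\left[e^{-h|L_\infty|}\right], \qquad
m=\N_0\left[1-e^{-h\sigma}z(\theta\ell\,dx)\right].
\end{equation}
Since $F(l) \leq \theta l$, Corollary \ref{comparison} and (\ref{linear}) show that
\begin{equation} \label{dominate}
1-e^{-h\sigma}z(\theta\ell\,dx) \leq 1-e^{-C(\theta)\sigma},
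\end{equation}
where $C(\theta)$ depends only on $\theta$. The right side is $\N_0$ integrable by (\ref{sigma}).

\begin{Lemma} \label{magnet}
For every $\mu \in \M$ we have $z(\mu) \geq e^{-m\mu(1)}$.
\end{Lemma}

\noindent \textbf{Proof.} By Theorem \ref{rep}, $z(g\,dx)=E^\gamma[e^{-h|\Lambda(0,g,H)|}]$. Since
$H$ is subadditive, Lemma \ref{decomp} gives $z((g+g')dx) \geq z(g\,dx)\,z(g'dx)$. This extends to
countable sums by continuity along increasing sequences.

Now $H(k+l) \leq \gamma k+\theta k+H(l)$. Apply Lemma \ref{decomp} to $\Lambda(Y,0,H)$,
conditionally on $Y$, with $G_1(k)=\gamma k$, $\Gamma(k)=\theta k$ and $G_2=H$. We obtain
\[
z(\mu) \geq E\left[e^{-h|A_1|}\,z(\theta A_1\,dx)\right], \qquad A_1=\Lambda(Y,0,G_1).
\]
By Theorem \ref{rep}, $A_1$ is distributed as the total occupation density of a DW(0) process
started at $\mu$, that is, as $\sum_i\ell(w_i)$ under $P^0_\mu$. In particular it is integrable,
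so the use of Lemma \ref{decomp} (i) was justified. Therefore
\[
z(\mu) \geq E^0_\mu\Big[\prod_i e^{-h\sigma(w_i)}z(\theta\ell(w_i)\,dx)\Big]=e^{-m\mu(1)},
\]
by the exponential formula and the translation invariance of $z$. \qed

\medskip
The next lemma is the analogue for our system of \cite[Theorem 2]{Van}.

\begin{Lemma} \label{sharp}
Let $\gamma'=\sqrt{\gamma^2+2(h+bm)}$ and $\tilde F(l)=H(l)-\gamma' l$. Then
\[
Q^{\tilde F}_\mu\left[|L_\infty|>r\right] \leq e^{m\mu(1)-hr}
\qquad \mbox{for all $\mu \in \M$ and $r \geq 0$.}
\]
\end{Lemma}

\noindent \textbf{Proof.} Let $G$ range over the supply functions $\tau_KH$, $K \geq 0$. This
family contains $H$ and is closed under each $\tau_f$. For integrable $f \geq 0$ and real $r$, put
\[
Z^G(f)=E^\gamma\left[e^{-h|\Lambda(f,0,G)|}\right], \qquad
R^G_n(f,r)=P^{\gamma'}\left[|\Lambda_n(f,0,G)|>r\right].
\]
By (\ref{step2}) and (\ref{step1}), with $\nu=G(f)\,dx$,
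\begin{equation} \label{recursion}
Z^G(f)=e^{-h|f|}E^\gamma_\nu\left[Z^{\tau_fG}(Y)\right], \qquad
R^G_{n+1}(f,r)=E^{\gamma'}_\nu\left[R^{\tau_fG}_n(Y,r-|f|)\right].
\end{equation}
Let $\lambda=h+bm$. By Theorem \ref{rep}, $z(\nu)=E^\gamma_\nu[Z^H(Y)]$ for all $\nu \in \M$. So
(\ref{recursion}), (\ref{subadd}) and Lemma \ref{magnet} give
\[
Z^H(f) \geq e^{-h|f|}z(H(f)\,dx) \geq e^{-\lambda|f|}.
\]
Since $G(x,k+l) \leq G(x,k)+H(l)$, Lemma \ref{decomp} gives $Z^G(f+f') \geq Z^G(f)Z^H(f')$.
Together these show that
\begin{equation} \label{increasing}
f \mapsto e^{\lambda|f|}Z^G(f) \quad \mbox{is non-decreasing.}
\end{equation}
The function $R^G_n(\cdot,r)$ is also non-decreasing. Fix any $\nu \in \M$ and write
$C=e^{-(\gamma'-\gamma)\nu(1)}$. Using (\ref{tilt}), then Harris' inequality under
$P^{\gamma'}_\nu$ with (\ref{increasing}), and then (\ref{tilt}) again,
\begin{eqnarray}
E^{\gamma'}_\nu[R^G_n(Y,r)]\;E^\gamma_\nu[Z^G(Y)]
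& = & E^{\gamma'}_\nu[R^G_n(Y,r)]\;E^{\gamma'}_\nu\left[Ce^{\lambda|Y|}Z^G(Y)\right] \nonumber \\
& \leq & E^{\gamma'}_\nu\left[R^G_n(Y,r)\,Ce^{\lambda|Y|}Z^G(Y)\right] \nonumber \\
& = & E^\gamma_\nu\left[R^G_n(Y,r)\,Z^G(Y)\right]. \label{harris}
\end{eqnarray}

We now prove by induction on $n$ that
\begin{equation} \label{induct}
R^G_n(f,r)\,Z^G(f) \leq e^{-hr} \qquad \mbox{for all $G,f,r$.}
\end{equation}
For $n=0$ this holds because $R^G_0(f,r)=\I(r<0)$. If it holds for $n$, then (\ref{recursion}) and
(\ref{harris}), applied to $\tau_fG$ and $r-|f|$, give
\[
R^G_{n+1}(f,r)\,Z^G(f) \leq e^{-h|f|}\,e^{-h(r-|f|)}=e^{-hr}.
\]
Finally take $G=H$ and $\nu=\mu$ in (\ref{harris}), use (\ref{induct}), and let $n \to \infty$. By
Theorem \ref{rep} we obtain $Q^{\tilde F}_\mu[|L_\infty|>r]\,z(\mu) \leq e^{-hr}$. Lemma
\ref{magnet} completes the proof. \qed

\medskip
\noindent \textbf{Proof of Theorem \ref{main} (v).} Let $\gamma>\Psi(\beta)$ and choose
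$\gamma_1 \in (\Psi(\beta),\gamma)$. Use (\ref{mdef}) with $H=H_{\beta,1}$, death rate $\gamma_1$
and $\theta=\beta$. There is certain death at $(\beta,\gamma_1)$, so $z(\nu) \to 1$ as $h \to 0$
for each $\nu$. By (\ref{dominate}) and dominated convergence, $m \to 0$. Fix $h$ so small that
$\gamma_1^2+2(h+\beta m) \leq \gamma^2$. Let $Q$ be the law of the solution to (\ref{spde}) with
parameters $(\beta,\gamma)$, started at $\mu$. Lemma \ref{sharp} and Corollary \ref{comparison}
give
\[
Q[|L_\infty|>r] \leq e^{m\mu(1)-hr}.
\]
For the death time, (\ref{girsanov}) shows that $Q$ has density $\mathcal{E}_t(X)$ with respect to
the DW($\gamma$) law, for a martingale $X$ with $[X]_t \leq \beta^2|L_t|$. A DW($\gamma$) process
is alive at time $t$ with probability at most $2\gamma\mu(1)/(e^{\gamma t}-1)$. Since
$\mathcal{E}_t(X)^2=\mathcal{E}_t(2X)e^{[X]_t}$, the Cauchy--Schwarz inequality gives
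\[
Q[u_t \neq 0] \leq e^{m\mu(1)-hr}+e^{\beta^2r/2}\left(\frac{2\gamma\mu(1)}{e^{\gamma t}-1}\right)^{1/2}.
\]
With $r=\gamma t/(2\beta^2)$ both terms decay exponentially in $t$. \qed

\subsection{Proof that $\lim_{\beta \to \infty}\beta^{-2/(6-d)}(\beta-\Psi(\beta))=\theta_c$}
\label{s7.3}
We use $\epsilon=\beta^{-(4-d)/(6-d)}$, $\Theta(\beta)$ and $F_{\epsilon,\theta}$ from section
\ref{s3.3}, and write $Q^{\epsilon,\theta}_\mu$ for the law of the solution for
$F_{\epsilon,\theta}$.

\begin{Lemma} \label{tv}
For smooth $\mu$ and finite $t$, the law $Q^{\epsilon,\theta}_\mu$ of the path up to time $t$
converges in total variation to $\widehat Q^\theta_\mu$ as $\epsilon \to 0$.
\end{Lemma}

\noindent \textbf{Proof.} Both laws have densities with respect to the DW($-\theta$) law, given by
stochastic exponentials. By (\ref{Feps}) the two integrands differ by at most
$\epsilon L_s(x)^2/2$, and $L_t$ is almost surely bounded. So the stochastic integrals and their
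quadratic variations converge in probability, and hence so do the densities. All the densities
have mean one, so they converge in $L^1$ by Scheff\'e's lemma. \qed

\medskip
We first show that $\Theta(\beta) \leq \theta_c$ for every $\beta$. Let $0<\theta<\Theta(\beta)$
and let $\mu \neq 0$ be smooth. Then $|L_\infty|$ is finite $Q^{\epsilon,\theta}_\mu$ almost
surely. For $\epsilon'<\epsilon$, Corollary \ref{comparison} gives
\[
Q^{\epsilon',\theta}_\mu[|L_t|>r] \leq Q^{\epsilon,\theta}_\mu[|L_\infty|>r].
\]
Let $\epsilon' \to 0$, using Lemma \ref{tv}, and then let $t \to \infty$ and $r \to \infty$. We
find that $|L_\infty|$ is finite $\widehat Q^\theta_\mu$ almost surely. By Lemma \ref{deathmass}
the solution of (\ref{sir}) dies, and so $\theta \leq \theta_c$.

For the lower bound fix $0<\theta<\theta_c$. For small $\epsilon$ apply section \ref{s7.2} with
this $\theta$ and with
\[
H(l)=\epsilon^{-2}(1-e^{-\epsilon l}), \qquad b=\epsilon^{-1}, \qquad
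\gamma=\epsilon^{-1}-\theta, \qquad h=\epsilon,
\]
so that $F=F_{\epsilon,\theta}$. Write $z_\epsilon$ and $m_\epsilon$ for the quantities in
(\ref{mdef}). For smooth $\nu$, Lemma \ref{tv} gives
\[
z_\epsilon(\nu) \geq e^{-\epsilon r}\,Q^{\epsilon,\theta}_\nu[u_t=0,\ |L_t| \leq r]
\longrightarrow \widehat Q^\theta_\nu[u_t=0,\ |L_t| \leq r] \qquad \mbox{as $\epsilon \to 0$.}
\]
Since $\theta<\theta_c$, the right side tends to one as $r,t \to \infty$. So
$z_\epsilon(\nu) \to 1$. The measure $\theta\ell\,dx$ is smooth $\N_0$ almost everywhere, and the
bound (\ref{dominate}) does not depend on $\epsilon$. Hence $m_\epsilon \to 0$.

The extra death rate required in Lemma \ref{sharp} therefore satisfies
\[
\eta_\epsilon:=\gamma'-\gamma \leq \frac{h+bm_\epsilon}{\gamma}
=\frac{\epsilon^2+m_\epsilon}{1-\epsilon\theta} \longrightarrow 0.
\]
By Lemmas \ref{sharp} and \ref{deathmass} there is certain death for
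$F_{\epsilon,\theta-\eta_\epsilon}$. Undoing the scaling gives
$\Theta(\beta) \geq \theta-\eta_\epsilon$. Letting $\beta \to \infty$ and then
$\theta \uparrow \theta_c$ proves part (iii), and completes the proof of Theorem \ref{main}. \qed

\end{document}
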